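\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcpa}{\mathrm{mCPA}}
\newcommand{\tcpa}{\mathrm{tCPA}}

\begin{document}

\title{A simpler proof that bidders prefer targets\\ in auctions without commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Mehta and Perlroth (WWW 2023) concerns an auctioneer who can reset reserve prices, for each query and each buyer, after seeing the bids. It says that a profit-maximizing advertiser then strictly prefers target cost-per-acquisition (tCPA) bidding to marginal (mCPA) bidding.

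We give a simpler proof, which never analyzes the equilibrium among the auto-bidders. The auctioneer's choice of reserves reduces to an assignment problem, and the two formats are then compared query by query. The proof holds however the auctioneer breaks ties. It also closes a gap in the original argument.
\end{abstract}

{\small\noindent\textbf{Keywords:} Auto-bidding, Commitment, Reserve prices, Comparative statics}

\section{Introduction}

An advertiser in an ad auction can instruct her auto-bidder in two ways. Under mCPA she bounds the price of each conversion. Under tCPA she bounds only the average price, and the auto-bidder buys as many conversions as this allows. In a truthful auction, a profit maximizer gains nothing from the second format.

\citet{MP23}, henceforth MP, explain why she may choose it anyway. Their main theorem (Theorem~3 of the arXiv version) says that tCPA is strictly better when the auctioneer cannot commit to its reserve prices. Their proof follows the equilibrium among the auto-bidders, in which the prices an advertiser faces depend on her own bid, and simulates the equilibrium of each format inside the other. Is it necessary to follow this equilibrium at all? We show that it is not.
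\medskip

\noindent{\bf Model:} We work in MP's general model (Sec.~\ref{sec:model}). One buyer, \emph{the bidder}, competes with any number of \emph{extra-buyers} in second-price auctions with publishers' floors. The extra-buyers may use either format and need not play equilibrium strategies. The bidder may be uncertain about their bids, the conversion probabilities and the floors.
\medskip

\noindent{\bf Results:} We prove MP's theorem in this model (Theorem~\ref{th:main}). The proof reduces the auctioneer's problem to an assignment problem (Lemma~\ref{lem:assign}) and shows that a target $t$ wins at least as many conversions as any marginal bid $b<t$ (Lemma~\ref{lem:mono}). This comparison takes three sentences unless some tCPA extra-buyer also faces the floors (Sec.~\ref{sec:value}). In that case it follows by integrating one pointwise inequality between shadow prices (Sec.~\ref{sec:gen}). We need neither MP's analysis of the tCPA bid as a function of the reserve, nor their two simulations, nor their assumption on equilibrium selection.

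Lemma~\ref{lem:mono} also supplies something missing from Step~2.2 of MP's proof. That step recreates under mCPA the revenue that the extra-buyers generate under tCPA, and infers that total revenue under mCPA would rise. However, an mCPA bidder cannot buy queries whose floor exceeds her bid, so the revenue from her may fall by more than the others' revenue rises. Appendix~\ref{app:floors} gives an example in which the inference fails.
\medskip

\noindent{\bf Intuition:} With personalized reserves, the auctioneer can offer each query to just one buyer and charge every buyer her full declared amount per conversion. The format therefore affects only which queries the bidder can be given. A marginal bid confines her to floors below that bid. A target also lets the margin on cheap queries pay for expensive ones.

\begin{remark}[On the scope of the result]
MP specify the publisher's floor only through the price that the bidder faces. Their formula is the one obtained when the publisher demands a minimum price for the query, whether or not it also demands that price from the extra-buyers. We cover both readings: the floor may apply to all, some or none of the extra-buyers. One could instead charge all buyers the same floor \emph{per conversion}, so that the minimum price of a query varies with the buyer's conversion probability. In that variant the theorem is false (Proposition~\ref{prop:counter}). We do not treat MP's companion results on uniform reserves and on revenue.
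\end{remark}

\subsection{Related Work}

The closest work is MP's. The model and the theorem are theirs. So are the plan of comparing the formats realization by realization, the use of high reserves to exclude buyers, and the idea of obtaining strictness when all rivals are weak. Their notion of commitment builds on \citet{AL20}. The result is discussed in the survey of \citet{Survey24}, and we know of no other proof of it.

Our tools are standard. The objective of our assignment problem is the liquid welfare used by \citet{ABM19}, who also applied linear programming duality to auto-bidding. The extraction of this full amount from value maximizers is studied by \citet{BDMMZ21}. Raising a parameter strictly, so that all optimizers can be compared, comes from monotone comparative statics \citep{MS94}. Testing against the positive part of a difference, as we do in Sec.~\ref{sec:gen}, is the usual device for proving comparison principles.

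Lemma~\ref{lem:mono} is similar in spirit to monotonicity results for first-price auctions with uniform bidding \citep{Conitzer22,AMP23,LSW26}. Those results concern a fixed mechanism, whereas here the auctioneer re-optimizes subject to floors.

\section{Model}\label{sec:model}

The queries form a measure space $(X,\mu)$. We omit $d\mu$ from integrals and ignore null sets. Buyer $0$ is the bidder, with value $v>0$ per conversion. Buyers $1,\dots,n$ are the extra-buyers, with values $v_1,\dots,v_n$. Buyer $i$ converts on query $x$ with probability $q_i(x)$, and $q_0>0$.

The publisher's floor, expressed per conversion of the bidder, is $p_B(x)\ge0$, so the minimum price of the query is $c=p_Bq_0$. Buyer $i$ faces the floor $c_i$, where $c_0=c$ and each other $c_i$ is either the function $c$ or zero. The functions $q_i$ and $p_B$ are integrable.

The auctioneer sets a reserve $r_i(x)\in[0,\infty]$ for each buyer and query. A bid is eligible if it meets the buyer's floor and reserve, and an infinite reserve excludes the buyer. The highest eligible bid wins. The winner pays the largest of her floor, her reserve and the other eligible bids.

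\subsection{Auto-bidding mechanisms}

We describe both formats by a pair $t_i\le m_i$. The auto-bidder of buyer $i$ chooses a marginal bid $b_i\in[t_i,m_i]$ and bids $b_iq_i(x)$ on query $x$. It maximizes conversions subject to paying at most $t_i$ per conversion on average.

{\bf Marginal CPA} with bid $t_i$ is the case $m_i=t_i$.

{\bf Target CPA} with target $t_i$ is the case $m_i=\infty$.\footnote{With per-query reserves a target need not bind, so we allow $b_i=\infty$, meaning that everything on offer is bought, and set $\infty\cdot0=0$. The proof permits any $m_i\in[t_i,\infty]$ for an extra-buyer. A reader who takes Assumption~\ref{as:ir} to be a hard ceiling on the auto-bidder can put $m_i=v_i$.}

\subsection{The no-commitment game}

The auctioneer announces reserves, and the buyers submit their formats and numbers. The auctioneer observes the submissions, the functions $q_i$ and the floors, and replaces the reserves by revenue-maximizing ones. The auto-bidders then bid and the auctions run. Ties among optimal reserves, and among bidding equilibria, may be resolved in any measurable way.

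The bidder does not know the realization $\omega$, which consists of the extra-buyers' values and submissions, the functions $q_i$ and the floors. Her payoff is $v$ times her conversions minus her payment, and $\E\int_Xq_0<\infty$. Let $u(b|\mcpa;v)$ and $u(t|\tcpa;v)$ be her expected payoffs from a bid $b>0$ and a target $t>0$. As in MP, $u^*(\mcpa|v)$ and $u^*(\tcpa|v)$ are the payoffs from an optimal bid and an optimal target.

Given the extra-buyers' final marginal bids, her intrinsic price and its distribution are
\[
p_0=\max\Big\{p_B,\ \max_{j\ge1}\frac{b_jq_j}{q_0}\Big\},\qquad H(p)=\int_{\{p_0\le p\}}q_0 .
\]
We use the following hypotheses of MP.

\begin{assumption}\label{as:density}
Almost surely, $H$ has a positive density on $(0,\infty)$.\footnote{MP also require $\int_0^\infty H<\infty$, which no positive increasing function satisfies. We do not use this condition.}
\end{assumption}

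\begin{assumption}\label{as:ir}
Almost surely, $b_j\le v_j$ for every extra-buyer $j$.
\end{assumption}

\begin{assumption}\label{as:weak}
For every $b>0$, the event $E_b=\{v_jq_j<bq_0\text{ on $X$ for all }j\ge1\}$ has positive probability.\footnote{MP record this in a footnote, as the meaning of arbitrarily small valuations, and use it in their Step~5. It cannot be dropped. If $p_B=0$ and there is one extra-buyer, who bids her value under mCPA and for whom $q_1/q_0$ has a positive density on $(0,\infty)$, then the two formats give the same outcome.}
\end{assumption}

By Assumption~\ref{as:density}, $\mu$ has no atoms, since an atom would make $H$ jump.

\subsection{The auctioneer's problem}

Let $w_i=t_iq_i$. Call disjoint sets of queries $Z_0,\dots,Z_n$ a \emph{feasible assignment} if, for every $i$,
\begin{equation}\label{eq:feas}
\text{(a)}\quad c_i\le m_iq_i\ \text{ on }Z_i,\qquad\qquad
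\text{(b)}\quad \int_{Z_i}(w_i-c_i)\ge0 .
\end{equation}

\begin{lemma}\label{lem:assign}
Under revenue-maximizing reserves, the sets that the buyers win maximize $R(Z)=\sum_i\int_{Z_i}w_i$ among feasible assignments, and each buyer $i$ pays exactly $\int_{Z_i}w_i$.
\end{lemma}

\begin{proof}
In any outcome $Z$, buyer $i$ pays between $c_i$ and $m_iq_i$ for each query she wins, and at most $\int_{Z_i}w_i$ in total. So $Z$ is feasible and the revenue is at most $R(Z)$.

It remains to show that the auctioneer can earn $R(Z)$ for every feasible $Z$. Set $r_i=\infty$ outside $Z_i$ and $r_i=c_i+\kappa_i(w_i-c_i)^+$ on $Z_i$. The integral $\int_{Z_i}r_i$ is at most $\int_{Z_i}w_i$ when $\kappa_i=0$ and at least that when $\kappa_i=1$, so some $\kappa_i\in[0,1]$ gives equality. Buyer $i$ has no competitor on $Z_i$, and $r_i\le\max\{c_i,w_i\}\le m_iq_i$ there. Her auto-bidder can thus afford every conversion on offer, so it buys them all and pays $\int_{Z_i}w_i$.
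\end{proof}

Call an extra-buyer $j$ \emph{pooling} if $c_j=c$, $m_j>t_j$, and $w_j>c$ on a set of positive measure. Let $J$ be the set of pooling extra-buyers. They are the ones whose cheap queries can pay for expensive ones.

For any other extra-buyer, \eqref{eq:feas} just says that $w_j\ge c_j$ on $Z_j$. We can therefore merge these buyers, together with the option of not selling, into one unconstrained buyer $*$ with
\[
w_*(x)=\max\big(\{0\}\cup\{w_j(x): j\ge1,\ j\notin J,\ w_j(x)\ge c_j(x)\}\big).
\]
The auctioneer's problem becomes
\begin{equation}\label{eq:P}\tag{P}
\text{maximize }R(Z)=\sum_k\int_{Z_k}w_k\ \text{ over partitions }(Z_k)_{k\in\{0,*\}\cup J}\text{ of $X$ satisfying \eqref{eq:feas} for }k\ne* .
\end{equation}

\section{The value of the tCPA format}\label{sec:value}

\begin{theorem}[Mehta and Perlroth]\label{th:main}
For every bid $b\in(0,v)$ there is a target $t\in(b,v)$ such that $u(t|\tcpa;v)>u(b|\mcpa;v)$. Consequently, $u^*(\tcpa|v)>u^*(\mcpa|v)$.
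\end{theorem}

Fix $\omega$ and $0<b<t<v$. Let $M$ be any solution of \eqref{eq:P} when the bidder submits the marginal bid $b$, and let $T$ be any solution when she submits the target $t$. Write $V(Y)=\int_Yq_0$ for her conversions on a set $Y$. By Lemma~\ref{lem:assign}, her payoffs are $(v-b)V(M_0)$ and $(v-t)V(T_0)$. Her constraints \eqref{eq:feas} read
\[
M_0\subseteq G:=\{p_B\le b\},\qquad\qquad \int_{T_0}(tq_0-c)\ge0 .
\]

\begin{lemma}\label{lem:mono}
$V(T_0)\ge V(M_0)$.
\end{lemma}

We first give the proof for $J=\emptyset$. This case includes a lone bidder, floors that apply only to the bidder, and extra-buyers who all use mCPA. Sec.~\ref{sec:gen} handles arbitrary $J$.

\begin{proof}[Proof for $J=\emptyset$]
On $M_0$ we have $bq_0\ge w_*$, since otherwise passing queries to $*$ would improve $M$. Hence $tq_0>\max\{c,w_*\}$ on $M_0$. Moving $M_0\setminus T_0$ to the bidder therefore keeps $T$ feasible, and improves it unless this set is null.
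\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
{\bf Step 1.} We show that for $\omega\in E_b$ the gain $V(T_0)-V(M_0)$ has a positive lower bound that does not depend on $t$.

Since $t_j\le b_j\le v_j$, we have $w_k<bq_0$ for all $k\ne0$, and the competitors' term in $p_0$ is below $b$. By Assumption~\ref{as:density}, both $\{p_B<b\}$ and $\{p_B>b\}$ then have positive measure. So $\int_G(bq_0-c)>0$, and because $\mu$ has no atoms there is a set $Y\subseteq X\setminus G$ of positive measure with $\int_{G\cup Y}(bq_0-c)\ge0$.

Modify $T$ by giving the bidder every $T_j$ with $j\in J$, and then the rest of $G$. This is feasible, because $\int_{T_j}(tq_0-c)\ge\int_{T_j}(w_j-c)\ge0$ and $tq_0\ge c$ on $G$. Every query moved gains value, so by optimality nothing moves. Thus $T_0\supseteq G$ and $T_*=X\setminus T_0$.

Now compare $T$ with the feasible partition that gives $G\cup Y$ to the bidder and the rest to $*$:
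\[
v\,V(T_0\setminus G)\ \ge\ \int_{T_0\setminus G}(tq_0-w_*)\ \ge\ \int_Y(tq_0-w_*)\ \ge\ \int_Y(bq_0-w_*)\ >\ 0 .
\]
Since $M_0\subseteq G\subseteq T_0$, this is the required bound.
\medskip

\noindent{\bf Step 2.} Let $t\downarrow b$ along a sequence. The gain $V(T_0)-V(M_0)$ is nonnegative by Lemma~\ref{lem:mono}, and its lower limit is positive on $E_b$ by Step~1. Fatou's lemma and Assumption~\ref{as:weak} give
\[
\liminf_{t\downarrow b}\,u(t|\tcpa;v)=(v-b)\liminf_{t\downarrow b}\,\E V(T_0)>(v-b)\,\E V(M_0)=u(b|\mcpa;v).
\]
This proves the first claim. Bids $b\ge v$ earn at most zero and smaller bids earn at least zero, so the optimal marginal bid can be taken in $(0,v)$. The second claim follows.
\end{proof}

\section{The general model}\label{sec:gen}

Moving a query away from a pooling extra-buyer may violate her target, so we attach a shadow price to each target. We use two textbook facts.

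\begin{itemize}
\item \emph{Lyapunov's theorem} \citep{Lyapunov40}. If $\mu$ has no atoms and $g:X\to\R^d$ is integrable, then $\{\int_Yg: Y\text{ measurable}\}$ is convex.
\item \emph{Lagrange multipliers} \citep[Sec.~8.3, Theorem~1]{Luenberger69}. Let $C\subseteq\R\times\R^d$ be a convex set containing a point $(\rho,\sigma)$ with every $\sigma_k>0$. If $(\rho^*,\sigma^*)$ maximizes $\rho$ over the points of $C$ with $\sigma\ge0$, then it maximizes $\rho+\lambda\cdot\sigma$ over $C$ for some $\lambda\ge0$ with $\lambda\cdot\sigma^*=0$.
\end{itemize}

Let $s_k=w_k-c$ be the margin of buyer $k$ over the floor. Say that $k$ \emph{reaches} $x$ if $k=*$ or $c(x)\le m_kq_k(x)$.

\begin{lemma}\label{lem:weights}
For every solution $Z$ of \eqref{eq:P} there are weights $\alpha_k\ge1$, with $\alpha_*=1$ and with $\alpha_0=1$ if the bidder uses mCPA, such that:
\begin{itemize}
\item[(i)] each query $x$ goes to a buyer who maximizes $\alpha_ks_k(x)$ among those who reach $x$;
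\item[(ii)] if $\alpha_k>1$, then $\int_{Z_k}s_k=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ consist of $J$ and, if she uses tCPA, the bidder. Only these buyers need constraint (b), since under mCPA it follows from (a). Let $C$ be the set of vectors $\big(R(Z'),(\int_{Z'_k}s_k)_{k\in K}\big)$ over the partitions $Z'$ that satisfy (a).

By Lyapunov's theorem, every convex combination of two such vectors arises from following one partition on a suitable set and the other off it. So $C$ is convex. For $k\in K$ the set $\{s_k>0\}$ has positive measure, by the definition of $J$ or, for the bidder, by Assumption~\ref{as:density} and $p_B\le p_0$. Give this set to $k$ and the rest to $*$, and average the resulting vectors over $k\in K$. This yields a point of $C$ whose $K$-coordinates are all positive.

Take multipliers $\lambda_k$ for $k\in K$, put $\lambda_k=0$ otherwise, and let $\alpha_k=1+\lambda_k$. Then (ii) holds, and subject only to (a), $Z$ maximizes
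\[
R(Z)+\sum_k\lambda_k\int_{Z_k}s_k=\int_Xc+\sum_k\int_{Z_k}\alpha_ks_k .
\]
This maximization separates over the queries, which gives (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Write $s_k$ for the margins under the bid $b$ and $s'_k$ for those under the target $t$. They agree except that $s'_0=s_0+(t-b)q_0$. Let $\alpha$ and $\beta$ be the weights of $M$ and $T$. Multiply $\alpha$ by $\beta_0$, so that $\alpha_0=\beta_0$. This preserves (i) and $\alpha\ge1$. Define
\[
\phi_0=\beta_0(t-b)q_0,\qquad\qquad \phi_k=(\beta_k-\alpha_k)^+s_k\quad(k\ne0).
\]

\noindent{\bf Step 1.} We claim that $\phi_j(x)\ge\phi_i(x)$ for $x\in M_i\cap T_j$.

Fix $x$ and let $d_k=\beta_ks'_k-\alpha_ks_k$. Say that $k$ is \emph{in credit} if $k=0$ or $s_k>0$. Then $\phi_k=\max\{d_k,0\}$ if $k$ is in credit, and $\phi_k=\min\{d_k,0\}$ if not. Buyer $i$ still reaches $x$ under the target, so (i) gives
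\begin{equation}\label{eq:two}
\beta_js'_j\ge\beta_is'_i\qquad\text{and}\qquad\alpha_is_i\ge\alpha_js_j ,
\end{equation}
except that the second inequality may fail when $j=0$ and $s_0<0$. When both hold, adding them gives $d_j\ge d_i$.

Suppose $i$ is in credit. Then $s_i\ge0$ and $s'_i>0$; for $i=0$ this uses $M_0\subseteq G$. So the second inequality holds even in the exceptional case, and the first shows that $j$ is in credit. Hence $\phi_j=\max\{d_j,0\}\ge\max\{d_i,0\}=\phi_i$.

Suppose $i$ is not in credit. If $j$ is, then $\phi_j\ge0\ge\phi_i$. If $j$ is not, then $j\ne0$, so \eqref{eq:two} holds and $\phi_j=\min\{d_j,0\}\ge\min\{d_i,0\}=\phi_i$.
\medskip

\noindent{\bf Step 2.} Integrating the claim gives $\sum_k\int_{T_k}\phi_k\ge\sum_k\int_{M_k}\phi_k$, that is,
\[
\beta_0(t-b)\big(V(T_0)-V(M_0)\big)\ \ge\ \sum_{k\ne0}(\beta_k-\alpha_k)^+\Big(\int_{M_k}s_k-\int_{T_k}s_k\Big).
\]
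If $\beta_k>\alpha_k$, then $\beta_k>1$. So $k\in J$, $\int_{T_k}s_k=0$ by (ii), and $\int_{M_k}s_k\ge0$ by feasibility. The right-hand side is therefore nonnegative.
\end{proof}

\section{Conclusion}

An auctioneer who can reset personalized per-query reserves solves an assignment problem and charges each buyer her declared amount. In that problem, a target just above a marginal bid never wins fewer conversions, and it wins strictly more when the rivals are weak. These two facts give the theorem of Mehta and Perlroth.

\appendix
\section{Floors per conversion}\label{app:floors}

This appendix is not used in the proof of Theorem~\ref{th:main}. It considers the variant in which buyer $i$ faces the floor $c_i=p_Bq_i$. Lemma~\ref{lem:assign} still holds, since its proof does not use the form of the floors.\footnote{Optimal assignments exist here. On an atomless space, the integrals of finitely many integrable functions over the cells of a partition into a fixed number of parts range over a compact set \citep{DWW51}.}

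\begin{proposition}\label{prop:counter}
With floors $c_i=p_Bq_i$, there is an instance satisfying Assumptions~\ref{as:density}--\ref{as:weak} in which $u(2|\mcpa;v)>\sup_t u(t|\tcpa;v)$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We first ignore the assumptions. Let $v=4$, and let there be one extra-buyer, with target $1$. There are four atomless blocks of identical queries, each of measure $25$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Block & 1 & 2 & 3 & 4\\
\midrule
Floor $p_B$ & 0 & 0 & 2 & 3\\
Total conversions for the bidder & 3 & 0 & 7 & 3\\
Total conversions for the extra-buyer & 0 & 24 & 24 & 12\\
\bottomrule
\end{tabular}
\end{center}
Every optimal assignment gives block~1 to the bidder and block~2 to the extra-buyer. Let $y$ and $z$ be the extra-buyer's shares of blocks~3 and~4. Her target then requires $y+z\le1$.

Under the marginal bid $2$, blocks~3 and~4 yield $24y+12z+14(1-y)$. The unique maximum is at $y=0$, $z=1$. The bidder gets $10$ conversions and earns $20$.

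Under a target $t<3$ we claim that $y=1$. If $t<3/2$, give the extra-buyer the rest of block~3 in exchange for her share of block~4. This is feasible and gains at least $(12-7t)(1-y)$. If $3/2\le t<3$, blocks~3 and~4 yield at most
\[
24y+12z+7t(1-y)+3t(1-z)\ \le\ 24+3t-(12-4t)(1-y),
\]
and $24+3t$ is attainable because the bidder can afford all of block~4. This proves the claim.

The bidder pays at least the floors, so a target $t<3$ earns at most $3(4-0)+3(4-3)=15$. A target $t\ge3$ earns at most $13$.
\medskip

\noindent{\bf Step 2.} Perturb $q_0,q_1,p_B$ by at most $\epsilon$ as follows. On each block, $q_0$ is a positive constant, and $p_B$ and $q_1/q_0$ are independent with continuous densities. On block~3 we keep $p_B\le2$. Add a fifth block with $q_1=0$, with $\epsilon$ conversions for the bidder, and with exponentially distributed $p_B$.

With probability $1-\epsilon$, let $v_1$ be uniform on $[4,5]$ and let the extra-buyer submit the target $1$. Her marginal bid can be capped at $v_1$ without affecting feasibility. With probability $\epsilon$, let $v_1$ be uniform on $[0,4]$ and let her bid $v_1$ under mCPA. This second event changes the relevant payoffs by $O(\epsilon)$.

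Now $H$ is a weighted sum of products of continuously differentiable distribution functions, and block~5 makes its density positive. The ratio $q_1/q_0$ is bounded. So all three assumptions hold.

Let $\epsilon\to0$ with any targets $t_\epsilon\to t\in[0,4]$, and pass to a subsequence along which the optimal shares of the blocks converge. If $t=0$, the bidder's constraint forces her shares of blocks~3 and~4 to vanish, so her limiting payoff is at most $12$.

If $t>0$, the limiting shares are feasible in the market of Step~1. They are also optimal there. Indeed, take any feasible shares and mix in a small weight of the assignment that sells only block~1 to the bidder and block~2 to the extra-buyer. Both targets then hold strictly, so the mixture remains feasible for small $\epsilon$. Hence the limiting payoff is at most $15$. The same argument shows that the marginal bid $2$ earns $20-o(1)$.
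\end{proof}

The market of Step~1 also exhibits the gap in Step~2.2 of MP, an argument that does not refer to the form of the floors. Under the marginal bid $2$, the bidder pays $20$ and the extra-buyer pays $36$. Under the target $2$ they pay $12$ and $48$. Recreating the extra-buyer's second outcome under the marginal bid leaves the bidder with block~1 alone. Total revenue is then $6+48=54<56$, which does not contradict the optimality of the original reserves.

\end{document}
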